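\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\wt}{\mathit{wt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Dynamic Distribution-Sensitive Point Location\\ by Ray Shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng and Lau showed that a convex subdivision with $n$ vertices can be maintained so that, under a fixed query distribution, the expected point location time is within a constant factor of that of the best linear decision tree. Their structure needs $O(n\log^2 n)$ space and construction time, and $O(k\log^5 n)$ amortized time for a sequence of $k$ edge updates. We give a short proof of this theorem with better bounds: $O(n)$ space, $O(n\log^{1+\eps} n)$ construction time, and $O(k\log^{1+\eps} n)$ amortized update time, for any fixed $\eps>0$. The proof is a direct reduction to worst-case dynamic vertical ray shooting. It uses no triangulation, no biased search tree, and no entropy bound.
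\end{abstract}

\section{Introduction}

A point location structure stores a planar subdivision and returns the face that contains a query point. For a fixed subdivision with $n$ vertices, linear space and $O(\log n)$ query time have long been attainable~\cite{EGS86,K83,ST86}. When edges come and go, the usual tool is vertical ray shooting among segments. With linear space and $O(\log n)$ query time, Chan and Nekrich~\cite{CN18} achieved $O(\log^{1+\eps} n)$ update time, and Nekrich~\cite{N21} reduced this to $O(\log n)$.

Queries drawn from a known distribution can often be answered faster on average. For faces of constant size, the entropy of the face probabilities is the right bound~\cite{AMMW07,I04}. For larger faces the entropy may be unattainable, and the benchmark is $\OPT$, the expected cost of the best linear decision tree. Static structures with $O(\OPT)$ expected query time are known for connected subdivisions~\cite{CDILM12} and for general ones~\cite{ABC17,BDDDKM10}. There are also self-adjusting structures that need no advance knowledge of the queries~\cite{CL17,IM12}.

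Cheng and Lau~\cite{CL20} combined the two settings. Given an oracle for the probabilities of polygons of constant complexity, they maintain a convex subdivision with $O(\OPT)$ expected query time, $O(n\log^2 n)$ space and construction time, and $O(k\log^5 n)$ amortized time for $k$ edge updates.\footnote{We recall that a later journal version lowers the last exponent to four, but we were unable to consult it.} They maintain a balanced triangulation and search it with a new structure, the slab tree, whose updates require an intricate merging procedure and a scheme of partial rebuilding. This gives $O(\OPT+\log\log n)$ query time. A hierarchy of further triangulations removes the additive term. We know of no other proof.

This paper proves their theorem in the same model, with $O(n)$ space and $O(k\log^{1+\eps} n)$ amortized update time. Apart from balanced search trees, the only result that we assume is the ray shooting structure of Chan and Nekrich. That structure makes no reference to a distribution, and it is among the worst-case structures that~\cite{CL20} also takes as a black box.

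\section{Overview}

We separate two tasks: guessing the face of the query point, and confirming the guess. A query runs in rounds. Round $j$ takes $O(2^j)$ time, which pays for searching sets of size $r_j=4^{2^j}$.

To guess, we draw a left-to-right path of two segments through each face. At most $r_j$ faces have probability $1/r_j$ or more. Shooting up and down among their paths leaves two candidates. Since a face is represented by two segments whatever its size, it is cheap to insert or delete.

To confirm, we test the query point against a coarse copy of the candidate. Imagine the plane cut into $r_j$ vertical strips of equal probability. The coarse copy keeps the edges that cross from one strip to another and shortcuts the rest. Whether an edge is kept depends on that edge alone, so the coarse boundaries can be split and joined along with the real ones.

The analysis rests on one observation: a convex $h$-gon inside a face sticks out of the coarse copy only in the strips that contain its vertices. Hence round $j$ answers nearly all queries that a decision tree answers with $2^j$ comparisons. Section~\ref{sec:model} fixes the model, Section~\ref{sec:pl} gives the structure and the query analysis, and Section~\ref{sec:update} handles updates and concludes with Theorem~\ref{thm:main}.

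Several ingredients are borrowed. Trying small structures for likely regions before a worst-case one is the approach of~\cite{BDDDKM10,CL17,CL20,IM12}, and repeated squaring of the sizes is familiar from the working-set structure~\cite{I01}. Counting the shallow leaves of a decision tree follows~\cite{CL17,CL20}. Inner and outer approximations of a convex polygon go back to Dobkin and Kirkpatrick~\cite{DK90}. Collette et al.~\cite{CDILM12} guide such a decomposition by probabilities, and use the fact that a segment enters a cut-off piece only if it has an endpoint there. Our edge ranks resemble Mehlhorn's bisection rule for search trees~\cite{M77}. Representing a convex polygon by a left-to-right spine is a device from intersection searching; see, for example,~\cite{ABHOSV02}. Our contribution is the combination of spines with edge-local ranks, which makes dynamization routine.

\section{Dynamic convex subdivision}
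\label{sec:model}

Let $\cal S$ be a connected plane straight-line graph with $n$ vertices whose bounded faces are convex and together form a convex polygon $P$. As in~\cite{CL20}, a \emph{general-update sequence} of size $k\le n/2$ consists of $k$ edge insertions and deletions that turn $\cal S$ into another convex subdivision of the same polygon $P$. The intermediate graphs are plane but need not be convex, and queries are asked between sequences. A vertex appears with its first edge and disappears with its last. Adding or removing a vertex in the middle of an edge counts as three edge updates. We assume that no edge is vertical.\footnote{Cheng and Lau make the stronger assumption that no two vertices share a vertical line. The usual symbolic shear removes the restriction.}

We write $\Pr(X)$ for the probability that the query point lies in $X$. An oracle returns $\Pr(X)$ in $O(1)$ time for any polygonal region $X$ of constant complexity. To make the faces partition the plane, we assign a point $q=(x,y)$ to the face that contains $\tilde q=(x+\delta^2,y+\delta)$ for infinitesimal $\delta>0$.

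A \emph{point location decision tree} is a binary tree whose internal nodes test the query point against open or closed halfplanes, such that the points reaching any one leaf lie in a single face, possibly the exterior one. $\OPT$ is the least expected number of tests made by such a tree for the current $\cal S$. There are at least two faces, so $\OPT\ge 1$.\footnote{If lines have probability zero, as assumed in~\cite{CDILM12}, the tie-breaking rule is immaterial. The tree may then return any incident face for a boundary point: in the proof of Lemma~\ref{lem:query}, replace each leaf cell by its interior.}

\subsection{Chains}

Let $uv$ and $vw$ be edges with $u$ to the left of $v$ and $w$ to the right. They form a \emph{floor link} if $vw$ comes immediately after $uv$ in clockwise order around $v$, and a \emph{ceiling link} if it does so in counterclockwise order. A \emph{floor} is a maximal path held together by floor links, a \emph{ceiling} is defined likewise, and both are called \emph{chains}. Every edge lies in one floor and one ceiling, and every chain is the graph of a function of $x$. These definitions also apply to the intermediate graphs of an update sequence.

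In a convex subdivision, a bounded face $f$ is enclosed by one floor $L$ and one ceiling $U$ over a common interval $[a,b]$. The function $L$ is convex, $U$ is concave, $L<U$ on $(a,b)$, and
\begin{equation}
\label{eq:face}
f=\{(x,y): a\le x<b,\ L(x)\le y<U(x)\}.
\end{equation}
The two remaining chains are the lower and upper boundaries of $P$. We identify $P$ with the union of the bounded faces, so~\eqref{eq:face} describes $P$ as well, with these two chains as $L$ and $U$. The \emph{range} of an edge or path that runs from abscissa $\alpha$ to abscissa $\beta$ is $[\alpha,\beta)$.

\subsection{Vertical ray shooting}

The following result is our only external tool. Downward rays are handled by a reflected copy of the structure.

\begin{lemma}[Chan and Nekrich~\cite{CN18}]
\label{lem:ray}
Fix $\eps>0$. A changing set of at most $m$ segments that meet only at endpoints can be stored in $O(m)$ space so that the first segment hit by a vertical ray is found in $O(\log m)$ time, and a segment is inserted or deleted in $O(\log^{1+\eps} m)$ amortized time.
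\end{lemma}

\section{Point location}
\label{sec:pl}

\subsection{Structure definition}

Let $N$ be the number of vertices when the structure was last built from scratch. Section~\ref{sec:rebuild} ensures that $n=\Theta(N)$. Put $r_j=4^{2^j}$ for $j\ge 0$, and let $J$ be the least index with $r_J\ge N$. Thus $\log_2 r_j=2^{j+1}$ and $2^J=\Theta(\log n)$.

\paragraph*{Ranks and gaps.}
Let $B$ be the axis-parallel bounding box of $P$ without its right side. Let $F(x)$ be the probability of the part of $B$ with abscissa less than $x$. The \emph{strip} of an edge or path with range $[\alpha,\beta)$ is the part of $B$ over that range. Its probability is the length of the interval $(F(\alpha),F(\beta)]$.

The \emph{rank} of an edge is the least $j<J$ such that this interval contains an integer multiple of $1/r_j$. If there is no such $j$, the rank is $J$. It can be found in $O(\log n)$ time from the first $2^J$ binary digits of $F(\alpha)$ and $F(\beta)$. A \emph{$j$-gap} of a chain is a maximal subpath of edges with rank greater than $j$. For $j<J$ we have two properties.
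\begin{itemize}
\item[(P1)] A chain has at most $r_j$ edges of rank $j$, because the intervals of its edges are disjoint subsets of $(0,1]$.
\item[(P2)] The strip of a $j$-gap has probability less than $1/r_j$, because its interval contains no multiple of $1/r_j$.
\end{itemize}

\paragraph*{Chain records.}
The record of a chain holds its first and last edges and a list of balanced search trees, one for each rank that occurs in the chain, in increasing order of rank. Each tree stores the edges of its rank from left to right, and its root points back to the record. Let $\wt(e)$ be the probability of the part of the strip of $e$ strictly below $e$. Each tree node stores the sum of $\wt$ over its subtree. All chains together occupy $O(n)$ space.

\begin{lemma}
\label{lem:chain}
Given a chain, an index $j\le J$, and a value $x$ in the range of the chain, $O(2^j)$ time suffices to find the edge of rank at most $j$ or the $j$-gap whose range contains $x$. A gap is reported by its endpoints and the edges that adjoin it. In $O(\log n)$ time we can split a chain at a vertex, join two chains end to end, find the two chains of an edge, or sum $\wt$ over a chain.
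\end{lemma}
\begin{proof}
The tree of rank $i$ has height $O(2^i)$, by (P1) if $i<J$ and by the choice of $J$ otherwise. Searching the trees of rank at most $j$ for $x$ takes $O(\sum_{i\le j}2^i)=O(2^j)$ time. It yields the edge of rank at most $j$ whose range contains $x$, or else the nearest such edges on the two sides of $x$, which delimit the gap. If one of them is missing, the gap extends to that end of the chain. Splits, joins and sums are done rank by rank in $O(\sum_{i\le J}2^i)=O(\log n)$ time. The chains of an edge are found by walking up to the roots of its two trees.
\end{proof}

\paragraph*{Approximations.}
Let $f$ be a bounded face with chains $L$ and $U$. Replace every $j$-gap by the chord joining its endpoints, and call the resulting paths $L_j$ and $U_j$. Define $f_j$ by~\eqref{eq:face} with $L_j$ and $U_j$ in place of $L$ and $U$. By convexity, $f_j\subseteq f$.

We approximate $P$ from the outside. Let $P_j$ consist of the points of $B$ that are strictly below the line of every edge of rank at most $j$ in the upper boundary of $P$, and on or above the line of every such edge in the lower boundary. Then $P\subseteq P_j$. Every edge has rank at most $J$, so $f_J=f$ and $P_J=P$.

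These sets are not stored. Lemma~\ref{lem:chain} lets us test a point against $f_j$ in $O(2^j)$ time. The same holds for $P_j$, because by convexity only the lines of the edges returned by the lemma need to be checked.

\paragraph*{Spines.}
Each bounded face $f$ has a record that points to its two chains, and the chains point back. The \emph{spine} of $f$ is a path of two segments from the leftmost vertex of $f$, through an interior point, to the rightmost vertex. For the interior point we take the centroid of the leftmost vertex and its two neighbors on the boundary of $f$. Except for its endpoints, the spine lies in the interior of $f$.

Call a bounded face $f$ \emph{$j$-heavy} if $\Pr(f)\ge 1/r_j$ or $j=J$. For each $j\le J$, we store the spines of the $j$-heavy faces in a structure $D_j$ given by Lemma~\ref{lem:ray}. It holds $O(\min\{r_j,N\})$ segments. So a ray is shot in $D_j$ in $O(2^j)$ time, and the structures $D_0,\ldots,D_J$ occupy $O(n)$ space in total.

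\subsection{Querying}

To locate a point $q$, we run the following round for $j=0,1,\ldots,J$ until a face is reported. A round \emph{fails} on $q$ if it reports nothing.

\medskip
\noindent{\sc Round}$(j)$:
\begin{enumerate}
\item If $q\notin P_j$, report the exterior face.
\item Otherwise, shoot rays up and down from $\tilde q$ in $D_j$. For each of the at most two faces $f$ whose spines are hit, report $f$ if $q\in f_j$.
\end{enumerate}

A round takes $O(2^j)$ time. Whatever it reports is correct, since $f_j\subseteq f$ and $P\subseteq P_j$.

\begin{lemma}
\label{lem:round}
If $f$ is $j$-heavy and $q\in f_j$, then round $j$ reports $f$. In particular, round $J$ never fails.
\end{lemma}
\begin{proof}
The point $\tilde q$ is interior to $f$, and the spine of $f$ spans the range of $f$. So a vertical segment in the interior of $f$ connects $\tilde q$ to this spine. No other spine enters the interior of $f$, and therefore one of the two rays hits the spine of $f$ first. The last claim holds because every bounded face is $J$-heavy, $f_J=f$, and $P_J=P$.
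\end{proof}

Next, we show that a round rarely fails within a region that a decision tree can isolate quickly.

\begin{lemma}
\label{lem:cell}
Let $j<J$ and $h\ge 1$. Let $K$ be an intersection of at most $h$ open or closed halfplanes that is contained in a single face. The points of $K$ on which round $j$ fails have probability at most $2h/r_j$.
\end{lemma}
\begin{proof}
We may assume that $K$ is non-empty. If $K$ lies in a bounded face that is not $j$-heavy, then $\Pr(K)<1/r_j$ and we are done. In the other two cases, we cover the failing points of $K$ by the strips of at most $2h$ $j$-gaps. The lemma then follows from (P2).

\medskip
\emph{Case 1: $K$ lies in a $j$-heavy face $f$ with chains $L$ and $U$.} The closure $\overline K$ is a possibly degenerate convex polygon with at most $h$ vertices, all in the closure of $f$. By Lemma~\ref{lem:round}, a failing point $p=(x,y)$ of $K$ lies in $f\setminus f_j$. So $U_j(x)\le y<U(x)$ or $L(x)\le y<L_j(x)$.

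Consider the first alternative. Then $p$ is in the strip of a $j$-gap $G$ of $U$, and $U$ is strictly above the chord of $G$ at $x$. By concavity, $U$ is strictly below the line $\ell$ of this chord outside the closed range of $G$. Since $p$ is on or above $\ell$, so is some vertex of $\overline K$. That vertex is on or below $U$, so its abscissa is in the closed range of $G$. The closed ranges of the $j$-gaps of $U$ are disjoint. Hence at most $h$ gaps of $U$ arise in this way. Symmetrically, the second alternative involves at most $h$ gaps of $L$.

\medskip
\emph{Case 2: $K$ lies in the exterior face.} Let $L$ and $U$ be the lower and upper boundaries of $P$, defined on $[a,b]$. A failing point of $K$ lies in $P_j\setminus P$. So it is on or above a $j$-gap of $U$, or strictly below a $j$-gap of $L$.

Suppose that $p,p'\in K\cap P_j$ are on or above different $j$-gaps of $U$. An edge $e$ of rank at most $j$ lies between these gaps. Both points are strictly below the line of $e$, so the segment $pp'$ passes strictly below the midpoint of $e$. Follow the segment from there to its right endpoint. We move from below $U$ to on or above $U$, while the abscissa stays in $(a,b)$, where $L<U$. Therefore the segment meets $P$. This is impossible because $pp'\subseteq K$. Hence only one gap of $U$ arises, and in the same way only one gap of $L$.
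\end{proof}

\begin{lemma}
\label{lem:query}
A query takes $O(\OPT)$ expected time and $O(\log n)$ time in the worst case.
\end{lemma}
\begin{proof}
All rounds together take $O(2^J)=O(\log n)$ time. For the expected time, take any point location decision tree for $\cal S$, and let $d$ be the depth of the leaf reached by a random query.

Fix $j<J$ and put $h=2^j$, so that $r_j=4^h$. The tree has at most $2^h$ leaves of depth at most $h$. The points reaching such a leaf form a set $K$ as in Lemma~\ref{lem:cell}. Therefore
\[
\Pr(\text{round $j$ fails})\ \le\ \Pr(d>h)+2^h\cdot\frac{2h}{4^h}\ =\ \Pr(d>2^j)+2^{\,j+1-2^j}.
\]
Round $j+1$ takes $O(2^j)$ time and is run only if round $j$ fails. Up to a constant factor, the expected query time is thus at most
\[
1+\sum_{j\ge 0}2^j\Pr(d>2^j)+\sum_{j\ge 0}2^{\,2j+1-2^j}.
\]
The first sum is the expectation of $\sum_{j:\,2^j<d}2^j$, which is at most $2d$. The second sum converges. The total is $O(\mathrm{E}[d]+1)$ for every tree, and hence $O(\OPT)$.
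\end{proof}

\section{Handling general-update sequences}
\label{sec:update}

\subsection{Updating chains and faces}

We keep the vertices in a balanced search tree, and the edges around each vertex in another one in circular order. An edge update \emph{touches} the edge being inserted or deleted and its at most four neighbors in the circular orders at its endpoints. The update creates or destroys $O(1)$ links, each between two touched edges. A general-update sequence is processed in two steps.

\paragraph*{Step 1.} For each edge update in turn, find the chains that contain a touched edge. Discard the face records that these chains point to, and delete the spines of those faces from all the $D_j$. Then update the circular orders, split chains at the links that disappear, create or remove the one-edge floor and ceiling of the updated edge, and join chains at the links that appear.

\paragraph*{Step 2.} The subdivision is now convex again. Retrieve the two boundary chains of $P$ from the highest and lowest edges at its leftmost vertex. Then visit the bounded faces incident to the touched edges that are still present, and give a record to each such face $f$ that lacks one. One chain of $f$ is a chain of the touched edge. The other starts at the same vertex, with the next edge in circular order: counterclockwise from a floor, or clockwise from a ceiling. If the chains of $f$ are $L$ and $U$, then~\eqref{eq:face} gives
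\[
\Pr(f)=\sum_{e\in U}\wt(e)-\sum_{e\in L}\wt(e).
\]
Insert the spine of $f$ into every $D_j$ for which $f$ is $j$-heavy.

\begin{lemma}
\label{lem:update}
Steps 1 and 2 restore the structure after a general-update sequence of size $k$ in $O(k\log^{1+\eps} n)$ amortized time.
\end{lemma}
\begin{proof}
Step 1 keeps the chains in agreement with the links. The rank and weight of an edge do not depend on other edges, so they never need revision.

Take a bounded face of the old or the new subdivision that has no touched edge on its boundary. Its consecutive edges are neighbors in circular order throughout the sequence. So it is a face of both subdivisions, its chains are never altered, and its record is kept and remains valid. Every other old face loses its record in Step 1, when one of its edges is first touched. Every other new face receives a record in Step 2. Thus the final structure is correct.

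All deletions from $D_j$ precede all insertions. At any moment, therefore, $D_j$ holds spines of $j$-heavy faces of a single subdivision, and Lemma~\ref{lem:ray} applies with $m=O(\min\{r_j,N\})$. There are $O(k)$ touched edges. Each causes $O(1)$ search tree and chain operations, which take $O(\log n)$ time by Lemma~\ref{lem:chain}. It also causes $O(1)$ updates in each $D_j$, which take $O\bigl(\sum_{j\le J}2^{(1+\eps)j}\bigr)=O(\log^{1+\eps} n)$ amortized time in total.
\end{proof}

\subsection{Construction and periodic rebuild}
\label{sec:rebuild}

To build the structure, set $N=n$, compute $B$ and $J$, and run Steps 1 and 2 on the sequence that inserts all $O(n)$ edges into an empty graph. By the analysis above, this takes $O(n\log^{1+\eps} n)$ time.

We rebuild whenever a general-update sequence ends with $n\notin[N/2,2N]$. An edge update changes the number of vertices by at most two, so at least $N/4$ edge updates have occurred since the previous build. Rebuilding therefore adds $O(\log^{1+\eps} n)$ amortized time per edge update. Together with Lemmas~\ref{lem:query} and~\ref{lem:update}, this proves our result.

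\begin{theorem}
\label{thm:main}
Fix $\eps>0$ and a query distribution in $\real^2$ that is accessible only through an $O(1)$-time oracle for the probabilities of polygonal regions of constant complexity. A convex subdivision $\cal S$ with $n$ vertices can be maintained with the following performance.
\begin{itemize}
\item A query takes $O(\OPT)$ expected time, where $\OPT$ is the expected cost of the best point location decision tree for the current $\cal S$. It takes $O(\log n)$ time in the worst case.
\item The space is $O(n)$, and the construction time is $O(n\log^{1+\eps} n)$.
\item The amortized time for a general-update sequence of size $k\le n/2$ is $O(k\log^{1+\eps} n)$.
\end{itemize}
\end{theorem}

Any $\eps\le 1$ gives all the bounds in the main theorem of~\cite{CL20}.

\section{Conclusion}

In convex subdivisions, distribution-sensitive point location can be dynamized at the cost of worst-case vertical ray shooting. Outside the structures $D_j$, an edge update takes $O(\log n)$ amortized time. Replacing Lemma~\ref{lem:ray} by Nekrich's structure~\cite{N21}, which has linear space and $O(\log m)$ query and update time, therefore removes the $\eps$ from Theorem~\ref{thm:main}. This answers the question in~\cite{CL20} of whether the update time can be improved.

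Two other questions from~\cite{CL20} are not addressed here. The first concerns connected subdivisions, where a face need not have a short spine and a chord need not stay inside its face. The second concerns a query distribution that changes over time, in which case the rank of an edge is no longer fixed.

\end{document}
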